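\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\operatorname{Prob}}
\newcommand{\RSK}{\operatorname{RSK}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Pl}{\mathsf{P}}
\newcommand{\Leb}{\mathrm{Leb}^{\otimes\N}}
\newcommand{\FSC}{F_{\mathrm{SC}}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bd}{\mathbf{d}}

\title{Jeu de taquin on infinite Young tableaux\\
and a martingale that inverts RSK}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Romik and \'Sniady proved that a sequence of independent uniform random
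variables can be recovered from its infinite Robinson--Schensted--Knuth
(RSK) recording tableau, and that the jeu de taquin path of this tableau
has an asymptotic direction, which encodes the first letter. We give a
short proof of both results, including the law of the direction and the
inversion formula. The row bumping lemma expresses the conditional
expectation of the first letter, given the first $n$ boxes of the tableau,
as a tail probability of Kerov's transition measure. The hook length
formula shows that this martingale has mean square error at most
$\sqrt{2/n}$. No representation theory is used, and the limit shape
theorem is needed only to convert the tail probability into a direction.
\end{abstract}

\section{Introduction}

\subsection{Overview: Reading a letter from the recording tableau}

The RSK algorithm encodes a finite word by two tableaux. For an infinite
word only the recording tableau survives. \citet{RS15} discovered that
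when the letters are independent and uniform on $[0,1]$, this tableau
nevertheless determines the word. Its jeu de taquin path is asymptotically
straight, the direction of the path reveals the first letter, and sliding
along the path deletes that letter.

The difficult step in their proof is to show that the value of an inserted
letter nearly determines where the new box appears. For this they append a
long increasing word to the input, pass to representations of symmetric
groups by the plactic Littlewood--Richardson rule, and estimate the means
and variances of all power sums of Jucys--Murphy elements. A comparison of
insertions and a Borel--Cantelli argument then yield almost sure
convergence.

We ask the opposite question: given the boxes, what is the expected value
of the letter? A uniform letter equals the conditional probability that
the next letter is smaller, and whether the next letter is smaller can be
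seen in the recording tableau. Appending a single letter therefore answers
the question exactly. Since the answer is a conditional expectation,
Pythagoras' theorem computes its error and the martingale convergence
theorem gives its almost sure limit.

\subsection{Basic definitions}

\subsubsection{Diagrams, tableaux and Plancherel measure}

The box $b=(i,j)\in\N^2$ is the square $[i-1,i]\times[j-1,j]$, in column
$i$ and row $j$. We put $u(b)=i-j$ and $v(b)=i+j$. A \emph{Young diagram}
$\lambda$ is a finite set of boxes closed under moving left and down in
$\N^2$. A box is \emph{addable} or \emph{removable} if adding it to
$\lambda$, or removing it, gives another diagram. A \emph{standard
tableau} of shape $\lambda$ is a numbering of its boxes by
$1,\dots,|\lambda|$ that increases along rows and columns; there are
$f^\lambda$ of them. The \emph{transition measure} of $\lambda$
[\citet{Kerov93}] is the probability measure
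\[
\mu_\lambda=\sum_{b\text{ addable}}p_\lambda(b)\,\delta_{u(b)},
\qquad
p_\lambda(b)=\frac{f^{\lambda+b}}{(|\lambda|+1)f^\lambda}.
\]

An \emph{infinite Young tableau} is a bijection $t\colon\N^2\to\N$ that
increases along rows and columns. Let $\Omega$ be the set of these, with
the $\sigma$-algebra generated by the entries. The entries $1,\dots,n$ of
$t$ form a standard tableau $t|_n$, whose shape we call $\lambda_n(t)$.
The \emph{Plancherel measure} $\Pl$ on $\Omega$ is determined by
$\Pl(t|_n=s)=f^\lambda/n!$, for each standard tableau $s$ with $n$ boxes
and shape $\lambda$.

\subsubsection{Jeu de taquin}

The \emph{jeu de taquin path} of $t\in\Omega$ starts at $\bp_1=(1,1)$, and
$\bp_{k+1}$ is whichever of the right and upper neighbors of $\bp_k$ has
the smaller entry. Erasing the entry $1$, moving the entry of $\bp_{k+1}$
to $\bp_k$ for every $k$, and lowering all entries by one produces a
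tableau $J(t)\in\Omega$. The same operation on a finite standard tableau,
with the path stopped when it reaches a removable box, is denoted by
$\partial$. It deletes that box from the shape.

Following Romik and \'Sniady, we write $\bq_n=\bq_n(t)$ for the last box
of the path whose entry is at most $n$. Both its right and upper neighbors
have entries greater than $n$. So $\bq_n$ is a removable box of
$\lambda_n(t)$, and it is the box deleted when $\partial$ is applied to
$t|_n$.

\subsubsection{The RSK algorithm}

To \emph{insert} a number $x$ into a tableau of distinct real numbers, put
it in the first row in place of the smallest entry exceeding it, and
insert the displaced entry into the second row by the same rule, and so
on. A number that exceeds every entry of its row is placed in a new box at
the end of the row, and the process stops. Insert distinct numbers
$x_1,\dots,x_n$ in turn into the empty tableau. The \emph{recording
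tableau} $Q(x_1,\dots,x_n)$ has the entry $k$ in the box created by the
$k$th insertion; its shape is denoted by $\sh(x_1,\dots,x_n)$. If the
shapes of the prefixes of an infinite sequence $x$ exhaust $\N^2$, then
$\RSK(x)$ is the tableau $t\in\Omega$ with $t|_n=Q(x_1,\dots,x_n)$ for all
$n$. This map goes back to \citet{KV86}.

\subsection{The main results}

\subsubsection{The theorems of Romik and \'Sniady}

The \emph{semicircle law} has density $\frac1{2\pi}\sqrt{4-w^2}$ on
$[-2,2]$; let $\FSC$ be its distribution function. For $|w|\le2$ put
\[
\Omega_*(w)=\frac2\pi\Bigl(w\arcsin\frac w2+\sqrt{4-w^2}\Bigr),
\qquad
\Pi(w)=\frac\pi4-\arctan\frac{w}{\Omega_*(w)},
\]
and for $|w|>2$ put $\Omega_*(w)=|w|$. The next four statements make up
Theorems 1.1--1.5 of \citet{RS15}, where the same function $\Pi$ is
written with an inverse cotangent.

\begin{theorem}[Direction of the jeu de taquin path]\label{thm:line}
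For $\Pl$-almost every tableau the limit
\[
\lim_{k\to\infty}\frac{\bp_k}{\|\bp_k\|}=(\cos\Theta,\sin\Theta),
\qquad \Theta\in[0,\pi/2],
\]
exists. The angle $\Theta$ is absolutely continuous and is distributed as
$\Pi(W)$, where $W$ has the semicircle law.
\end{theorem}

\begin{theorem}[Isomorphism with the shift]\label{thm:iso}
Let $S(x_1,x_2,\dots)=(x_2,x_3,\dots)$. The map $\RSK$ is an isomorphism
of measure-preserving systems from $([0,1]^\N,\Leb,S)$ to
$(\Omega,\Pl,J)$. In particular, $J$ preserves $\Pl$ and is ergodic.
\end{theorem}

\begin{theorem}[Inversion formula]\label{thm:inverse}
Let $F_\Theta$ be the distribution function of $\Theta$. For $\Pl$-almost
every $t$,
\[
\RSK^{-1}(t)=\bigl(F_\Theta(\Theta(t)),\,F_\Theta(\Theta(Jt)),\,
F_\Theta(\Theta(J^2t)),\dots\bigr).
\]
\end{theorem}

The particle system in the fourth statement is defined in
Section~\ref{sec:particles}.

\begin{theorem}[Speed of the second class particle]\label{thm:particle}
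If $Z(n)$ is the position at time $n$ of the second class particle in the
Plancherel-TASEP, then $Z(n)/\sqrt n$ converges almost surely, and its
limit has the semicircle law.
\end{theorem}

\citet{Sniady14} extended the isomorphism to all Vershik--Kerov measures,
and \citet{RS26} built on it to describe the inverse by a forest of jeu de
taquin paths. For words in a finite alphabet, a case that does not include
Plancherel measure, \citet{VT21} gave a direct proof of the isomorphism.

\subsubsection{The martingale}

We deduce all four theorems from one statement about finite tableaux.
Define
\[
M_n(t)=\mu_{\lambda_n(t)}\bigl((u(\bq_n(t)),\infty)\bigr).
\]
This is the probability, given $t|_n$, that the next box is added to the
right of the current end of the jeu de taquin path.

\begin{theorem}[Conditional expectation of the first letter]\label{thm:key}
Let $X_1,X_2,\dots$ be independent and uniform on $[0,1]$, and let
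$T=\RSK(X_1,X_2,\dots)$. For every $n\ge1$,
\[
\E\bigl[X_1\bigm|T|_n\bigr]=M_n(T),
\qquad
\E\bigl(X_1-M_n(T)\bigr)^2\le\sqrt{2/n}.
\]
\end{theorem}

For example, suppose that $T|_3$ has $1,2$ in its first row and $3$ in its
second. The first three letters then have the pattern $132$ or $231$, so
the conditional mean of $X_1$ is $\frac12(\frac14+\frac12)=\frac38$. The
path ends in the first row, and the probability that the next box extends
this row is also $\frac{3}{4\cdot2}=\frac38$.

The closest earlier work that we know is that of \citet{MS24,MS26}. For a
random tableau of shape $\lambda$, they study the threshold that an
inserted number must exceed for the new box to fall to the right of a
given point. Its mean is the distribution function of $\mu_\lambda$ at
that point. They also compute its variance and higher cumulants, as sums
over noncrossing alternating trees, and obtain a generalization of the
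determinism of insertion and a central limit theorem. The identity in
Theorem~\ref{thm:key} can be viewed as their formula for the mean, taken
at a random corner. The point of our choice of corner is that the
threshold there is an input letter. Its second moment is thus known to be
$1/3$ in advance, and no formula for its conditional variance is needed.
We have not found Theorem~\ref{thm:key} in the literature.

Two ideas are taken from \citet{RS15}: reversing the word to pass between
insertion and jeu de taquin, and iterating $J$ to reach the later letters.
None of the results of that paper is assumed.

\subsection{Overview of the paper}

Sections~\ref{sec:elementary} and~\ref{sec:shape} contain classical
background and state everything that we quote about tableaux. The new
argument is Section~\ref{sec:key}, which proves Theorem~\ref{thm:key}.
Theorems~\ref{thm:line}--\ref{thm:inverse} follow in
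Section~\ref{sec:proofs}, and Theorem~\ref{thm:particle} in
Section~\ref{sec:particles}. Section~\ref{sec:remarks} has two remarks.
The proofs of Theorems~\ref{thm:iso} and~\ref{thm:key} do not use
Section~\ref{sec:shape}.

\subsection{Notation}

From now on $X_1,X_2,\dots$ and $T$ are as in Theorem~\ref{thm:key}. We
write $Q_n=Q(X_1,\dots,X_n)$ and $\Lambda_n=\sh(X_1,\dots,X_n)$, and
$\bd_n$ is the box of $Q_n$ containing $n$. Unless another tableau is
named, $\bp_k$, $\bq_n$ and $M_n$ refer to $T$.

\section{Elementary properties of RSK and jeu de taquin}
\label{sec:elementary}

\subsection{Finite tableaux}

We use five textbook facts. All words have distinct letters.

\begin{enumerate}
\item[(F1)] \emph{The Robinson--Schensted bijection}
[\citet{Sagan01}, Section 3.1]. A standard tableau of shape $\lambda$ with
$n$ boxes is the recording tableau of exactly $f^\lambda$ permutations of
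$1,\dots,n$.

\item[(F2)] \emph{The row bumping lemma} [\citet{Fulton97}, Section 1.1].
If inserting $x$ and then $x'$ creates the boxes $b$ and then $b'$, then
$x'<x$ if and only if $u(b')<u(b)$.

\item[(F3)] \emph{Schensted's reversal theorem}
[\citet{Sagan01}, Theorem 3.2.3]. The diagram $\sh(x_n,\dots,x_1)$ is the
transpose of $\sh(x_1,\dots,x_n)$.

\item[(F4)] \emph{Sch\"utzenberger's theorem}
[\citet{Sagan01}, Proposition 3.9.3]. We have
$Q(x_2,\dots,x_n)=\partial Q(x_1,\dots,x_n)$.

\item[(F5)] \emph{The hook length formula}
[\citet{Sagan01}, Section 3.10]. We have
$f^\lambda=|\lambda|!/\prod_{c\in\lambda}h_\lambda(c)$, where
$h_\lambda(c)$ counts $c$ and the boxes of $\lambda$ to its right in its
row or above it in its column.
\end{enumerate}

By (F1), $\prob(Q_n=s)=f^\lambda/n!$ for each $s$ of shape $\lambda$.
Summing over $s$, and dividing two consecutive such probabilities, we get
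\begin{equation}\label{eq:growth}
\prob(\Lambda_n=\lambda)=\frac{(f^\lambda)^2}{n!},
\qquad
\prob(\bd_{n+1}=b\mid Q_n)=p_{\Lambda_n}(b).
\end{equation}

\subsection{Infinite tableaux}

\begin{lemma}\label{lem:factor}
The tableau $T$ is almost surely defined and has law $\Pl$. Moreover,
$J\circ\RSK=\RSK\circ S$ almost everywhere.
\end{lemma}

\begin{proof}
Cut the input into consecutive blocks of $m^2$ letters. Their shapes are
independent, and each is the $m\times m$ square with the same positive
probability, so almost surely one of them is. By (F4), the shape of a
block ending at time $l$ is contained in $\Lambda_l$. As $m$ is arbitrary,
the diagrams $\Lambda_l$ exhaust $\N^2$. The law of $T$ is $\Pl$ by (F1).

For $t\in\Omega$, the entries $2,\dots,n$ move in the same way under $J$
as they do when $\partial$ is applied to $t|_n$. Hence, for $t=\RSK(x)$,
(F4) gives $J(t)|_{n-1}=\partial(t|_n)=Q(x_2,\dots,x_n)$ for all $n$.
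\end{proof}

\section{The limit shape and its transition measure}\label{sec:shape}

In the coordinates $u=x-y$, $v=x+y$, the part of the quadrant outside
$\lambda$ is the region above the graph of a function $\phi_\lambda$, the
\emph{profile} of $\lambda$. It has slopes $\pm1$ and equals $|u|$ for
large $|u|$. Its local minima are at the $u$-coordinates of the addable
boxes, and its local maxima are the points $(u(c),v(c))$ with $c$
removable. Put $\omega_n(u)=n^{-1/2}\phi_{\Lambda_n}(\sqrt n\,u)$. The
following is the only asymptotic result about tableaux that we quote.

\begin{theorem}[Limit shape; \citet{LS77}, \citet{VK77,VK85}]
\label{thm:shape}
Almost surely, $\omega_n\to\Omega_*$ uniformly on $\R$.
\end{theorem}

The theorem is often stated with convergence in probability. The estimates
of \citet{VK85} bound the probability of a deviation of any fixed size by
$O(e^{-c\sqrt n})$, which is summable and gives the form above; see also
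\citet{Romik15}, Chapter~1.

We also quote the partial fraction expansion of \citet{Kerov93}, which is
a consequence of the hook length formula:
\begin{equation}\label{eq:kerov}
\int\frac{\mu_\lambda(du)}{z-u}
=\frac{\prod_{c\text{ removable}}(z-u(c))}
{\prod_{b\text{ addable}}(z-u(b))}.
\end{equation}
The next lemma is also due to Kerov. We include its short derivation.

\begin{lemma}\label{lem:semicircle}
Let $F_n(w)=\mu_{\Lambda_n}((-\infty,\sqrt n\,w])$. Almost surely,
$F_n\to\FSC$ uniformly on $\R$.
\end{lemma}

\begin{proof}
For $\omega=\omega_n$ or $\omega=\Omega_*$, and $\operatorname{Im}z>0$,
two integrations by parts give
\[
G_\omega(z):=\exp\Bigl(-\frac12\int\log(z-u)\,\omega''(du)\Bigr)
=\frac1z\exp\Bigl(\frac12\int_\R\frac{\omega(u)-|u|}{(z-u)^2}\,du\Bigr).
\]
By the first expression and \eqref{eq:kerov}, $G_{\omega_n}$ is the Cauchy
transform of $F_n$. By the second expression and Theorem~\ref{thm:shape},
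almost surely $G_{\omega_n}(z)\to G_{\Omega_*}(z)$ for all such $z$.

The measure $\frac12\Omega_*''$ has density $1/(\pi\sqrt{4-u^2})$ on
$(-2,2)$, so it is the law of $2\cos\theta$ for $\theta$ uniform on
$[0,2\pi]$. Write $z=\zeta+\zeta^{-1}$ with $|\zeta|>1$. Then
$z-2\cos\theta=\zeta(1-e^{i\theta}/\zeta)(1-e^{-i\theta}/\zeta)$, and the
logarithms of the last two factors have mean zero. Thus
$G_{\Omega_*}(z)=1/\zeta=(z-\sqrt{z^2-4})/2$, the Cauchy transform of the
semicircle law. It follows that $F_n\to\FSC$ weakly, and the convergence
is uniform because $\FSC$ is continuous.
\end{proof}

\section{The conditional expectation of a letter}\label{sec:key}

\subsection{The last letter}

We begin with the observation that adding one box cannot make another less
likely.

\begin{lemma}\label{lem:hook}
If $a$ and $b$ are distinct addable boxes of $\lambda$, then
$p_{\lambda+a}(b)\ge p_\lambda(b)$.
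\end{lemma}

\begin{proof}
By (F5), $p_\lambda(b)=\prod_c h_\lambda(c)/(h_\lambda(c)+1)$, where $c$
runs over the boxes to the left of $b$ in its row and below $b$ in its
column. This set of boxes depends only on $b$, and adding $a$ shortens no
hook.
\end{proof}

\begin{proposition}\label{prop:last}
Let $L_n=\mu_{\Lambda_n}((-\infty,u(\bd_n)))$. Then
\[
\E[X_n\mid Q_n]=L_n,\qquad \E(X_n-L_n)^2\le\sqrt{2/n}.
\]
\end{proposition}

\begin{proof}
We have $X_n=\prob(X_{n+1}<X_n\mid X_1,\dots,X_n)$. Condition on $Q_n$,
and apply the row bumping lemma and then \eqref{eq:growth}:
\[
\E[X_n\mid Q_n]=\prob(X_{n+1}<X_n\mid Q_n)
=\prob\bigl(u(\bd_{n+1})<u(\bd_n)\bigm|Q_n\bigr)=L_n.
\]
Since conditional expectation is an orthogonal projection,
\begin{equation}\label{eq:pythagoras}
\E(X_n-L_n)^2=\E X_n^2-\E L_n^2=\tfrac13-\E L_n^2.
\end{equation}

To bound $\E L_n^2$ from below, condition on $\Lambda_{n-1}=\lambda$. List
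the addable boxes of $\lambda$ as $b_1,\dots,b_r$ in increasing order of
$u$, and put $p_i=p_\lambda(b_i)$ and $s_i=p_1+\dots+p_{i-1}$. The event
$\bd_n=b_i$ has conditional probability $p_i$, and on this event
$L_n\ge s_i$ by Lemma~\ref{lem:hook}. The intervals $[s_i,s_i+p_i)$
partition $[0,1)$, so
\[
\frac13=\sum_i\int_{s_i}^{s_i+p_i}s^2\,ds
=\sum_i p_is_i^2+\sum_i p_i^2\Bigl(s_i+\frac{p_i}3\Bigr)
\le\E[L_n^2\mid\Lambda_{n-1}=\lambda]+\sum_i p_i^2.
\]
Now average over $\lambda$ and group the terms by $\nu=\lambda+b$. If
$R(\nu)$ is the number of removable boxes of $\nu$, the result is
\begin{equation}\label{eq:corners}
\frac13-\E L_n^2
\le\sum_{|\lambda|=n-1}\frac{(f^\lambda)^2}{(n-1)!}
\sum_{b\text{ addable}}\Bigl(\frac{f^{\lambda+b}}{nf^\lambda}\Bigr)^2
=\frac1n\sum_{|\nu|=n}\frac{(f^\nu)^2}{n!}R(\nu)
=\frac{\E R(\Lambda_n)}{n}.
\end{equation}
A diagram with $R$ removable boxes has $R$ distinct row lengths, and hence
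at least $R(R+1)/2$ boxes. So $R(\Lambda_n)\le\sqrt{2n}$, which completes
the proof.
\end{proof}

The cancellation of $f^\lambda$ in \eqref{eq:corners} is borrowed from the
proof by \citet{VK85} that the first row of $\Lambda_n$ has expected
length at most $2\sqrt n$.

\subsection{The first letter}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $Q_n'=Q(X_n,\dots,X_1)$. By (F3) and (F4), for $0\le k\le n$ the boxes
of $Q_n'$ with entries at most $k$ form the transpose of the shape of
\[
Q(X_{n-k+1},\dots,X_n)=\partial^{\,n-k}Q_n.
\]
Thus $Q_n$ determines $Q_n'$. Reversal is an involution, so $Q_n'$ also
determines $Q_n$, and the two tableaux generate the same $\sigma$-algebra.
Taking $k=n$ and $k=n-1$ shows that the shape of $Q_n'$ is the transpose
of $\Lambda_n$, and that its last box is the transpose of $\bq_n$.

Apply Proposition~\ref{prop:last} to the independent uniform letters
$X_n,\dots,X_1$, the last of which is $X_1$. Transposition preserves
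$f^\lambda$ and changes the sign of $u$, so the quantity $L_n$ for this
word is $\mu_{\Lambda_n}((u(\bq_n),\infty))=M_n$. Both assertions follow.
\end{proof}

\section{Proof of Theorems \ref{thm:line}, \ref{thm:iso}
and \ref{thm:inverse}}\label{sec:proofs}

The $\sigma$-algebras generated by $Q_n=T|_n$ increase with $n$. By
Theorem~\ref{thm:key}, $(M_n)$ is therefore a bounded martingale, and it
tends to $X_1$ in $L^2$. The martingale convergence theorem gives
\begin{equation}\label{eq:limit}
M_n\longrightarrow X_1\qquad\text{almost surely.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
In view of Lemma~\ref{lem:factor}, we need only a measurable inverse. For
$t\in\Omega$ put
\[
\xi(t)=\limsup_{n\to\infty}M_n(t),\qquad
\Delta(t)=\bigl(\xi(t),\xi(Jt),\xi(J^2t),\dots\bigr)\in[0,1]^\N.
\]
By \eqref{eq:limit}, $\xi(\RSK(x))=x_1$ for almost every $x$. Since $S$
preserves $\Leb$, Lemma~\ref{lem:factor} gives, for almost every $x$ and
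all $k\ge0$,
\[
\xi(J^k\RSK(x))=\xi(\RSK(S^kx))=x_{k+1}.
\]
So $\Delta\circ\RSK$ is the identity almost everywhere. Consequently
$\RSK(\Delta(T))=T$ almost surely, which says that $\RSK\circ\Delta$ is
the identity $\Pl$-almost everywhere. The map $J$ inherits measure
preservation and ergodicity from $S$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:line} and~\ref{thm:inverse}]
Put $w_n=u(\bq_n)/\sqrt n$, so that $M_n=1-F_n(w_n)$. By \eqref{eq:limit}
and Lemma~\ref{lem:semicircle}, almost surely
$\FSC(w_n)\to1-X_1\in(0,1)$. As $\FSC$ is continuous and strictly
increasing on $[-2,2]$, this forces $w_n\to W$, where
$W=\FSC^{-1}(1-X_1)$ has the semicircle law. The box $\bq_n$ is removable,
so $v(\bq_n)/\sqrt n=\omega_n(w_n)$. Theorem~\ref{thm:shape} now yields
\begin{equation}\label{eq:position}
\frac1{\sqrt n}\bigl(u(\bq_n),v(\bq_n)\bigr)\longrightarrow
\bigl(W,\Omega_*(W)\bigr)\qquad\text{almost surely.}
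\end{equation}

The polar angle of a point of $\N^2$ is $\pi/4-\arctan(u/v)$, and
$\Omega_*>0$. Hence the polar angle of $\bq_n$ tends to $\Pi(W)$. The path
$(\bp_k)$ is a subsequence of $(\bq_n)$, so its asymptotic direction
exists and
\begin{equation}\label{eq:theta}
\Theta(T)=\Pi(W)=\Pi\bigl(\FSC^{-1}(1-X_1)\bigr).
\end{equation}
For $|w|<2$ we have $\Omega_*'(w)=\frac2\pi\arcsin\frac w2$, and therefore
\[
\frac{d}{dw}\,\frac{w}{\Omega_*(w)}
=\frac{2\sqrt{4-w^2}}{\pi\,\Omega_*(w)^2}>0.
\]
Thus $\Pi$ is a decreasing diffeomorphism from $(-2,2)$ onto $(0,\pi/2)$,
and $\Theta$ is absolutely continuous. This proves
Theorem~\ref{thm:line}.

By \eqref{eq:theta}, $\Theta(T)$ is a strictly increasing function of the
uniform variable $X_1$. Hence $F_\Theta(\Theta(T))=X_1=\xi(T)$ almost
surely. Since $J$ preserves $\Pl$, we may replace $\xi$ by
$F_\Theta\circ\Theta$ in every coordinate of $\Delta$. This is
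Theorem~\ref{thm:inverse}.
\end{proof}

\section{Second class particles}\label{sec:particles}

The dictionary in this section is due to \citet{Rost81} and \citet{FP05},
and its connection with jeu de taquin to \citet{RS15}.

Given a diagram $\lambda$ and an integer $m$, place a particle at
$m+\frac12$ if $\phi_\lambda$ has slope $-1$ on $[m,m+1]$, and a hole
otherwise. Adding a box $b$ makes a particle jump from $u(b)-\frac12$ to
$u(b)+\frac12$. The \emph{Plancherel-TASEP} at time $n\ge0$ is the
configuration of $\Lambda_{n+1}$. At time $0$, mark the pair formed by the
hole at $-\frac12$ and the particle at $\frac12$. The mark moves one step
to the right when the particle of the marked pair jumps, and one step to
the left when another particle jumps into its hole. The marked pair,
regarded as a single site, is the \emph{second class particle}. Its
position $Z(n)$ is the midpoint of the pair.

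\begin{proof}[Proof of Theorem~\ref{thm:particle}]
By \eqref{eq:position}, it suffices to show that $Z(n)=u(\bq_{n+1})$. This
holds for $n=0$. Assume it for $n$, and let $\bq_{n+1}=(i,j)$. Since this
box is removable, the first boxes outside $\Lambda_{n+1}$ on the diagonals
$u=Z(n)+1$ and $u=Z(n)-1$ are $(i+1,j)$ and $(i,j+1)$. So the mark moves
right exactly when $\bd_{n+2}=(i+1,j)$, and left exactly when
$\bd_{n+2}=(i,j+1)$. In these two cases $\bq_{n+2}=\bd_{n+2}$, and in all
others $\bq_{n+2}=\bq_{n+1}$. This completes the induction.
\end{proof}

\section{Additional remarks}\label{sec:remarks}

\subsection{A shortcut that gives no rate}

If one is content to let the isomorphism depend on the limit shape, then
Lemma~\ref{lem:hook} and the estimate following \eqref{eq:pythagoras} can
be omitted. By \eqref{eq:growth} and Lemma~\ref{lem:semicircle},
$u(\bd_n)/\sqrt n$ converges in distribution to the semicircle law, and
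$L_n-\FSC(u(\bd_n)/\sqrt n)\to0$ almost surely. So $L_n$ is asymptotically
uniform on $[0,1]$, and the right-hand side of \eqref{eq:pythagoras} tends
to zero. Nothing more is needed for \eqref{eq:limit}.

\subsection{A prescribed first letter}

The convergence \eqref{eq:position} persists when $X_1$ is replaced by any
fixed $z\in(0,1)$, as in Theorem 5.2 of \citet{RS15}. It holds for almost
every $z$ by Fubini's theorem. The transpose of $\bq_n$ is the box created
by inserting $z$ after $X_n,\dots,X_2$. A larger letter displaces a weakly
larger entry from each row, so its insertion stops no later. Hence
$u(\bq_n)$ is nonincreasing in $z$. Since $\FSC^{-1}(1-z)$ is continuous
in $z$, the limit of $w_n$ extends to every $z\in(0,1)$ by comparison with
nearby values, and the limit of $v(\bq_n)/\sqrt n$ follows as before,
because changing the first letter changes the shape by at most two boxes.

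\end{document}
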